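\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Spam}{\mathrm{Spam}}
\newcommand{\Fee}{\mathrm{Fee}}

\title{Blind Sequencing: How much spam is unavoidable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Users send transactions, some of which leave an arbitrage opportunity behind. Players compete to be executed first after such a transaction. A sequencer chooses the order and the fees, but sees only part of each transaction. We characterize the combinations of spam and user fees that are attainable under free entry, over all sequencing and fee mechanisms, and construct an optimal mechanism. If users are numerous, their opportunities are worth $V$ in total, and the average user pays $p$, then the least possible spam is $(1-\mathrm{AUC})V/p$, up to one transaction. Here AUC is the area under the ROC curve of the best test for recognizing an opportunity from the visible data. We also prove bounds for a fixed number of players and for players who learn.
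Our motivation is probabilistic backrunning on blockchains with private mempools. With many users and a given average fee, a redesign can halve the spam of first-come-first-serve. Any larger reduction requires both information about the users and fees that differ among them.
\end{abstract}
\textbf{Keywords:} Probabilistic MEV; Mechanism design; Privacy; Spam.

\section{Introduction}
An arbitrageur who cannot see pending transactions can still backrun them. She sends transactions that inspect the state when they are executed and trade if there is something to gain. Most of these probes find nothing, and in early 2025 they used more than half of the gas on Base and Optimism~\cite{SHVW}. Mazorra, Schlegel and Mamageishvili~\cite{MSM} solved the resulting game for one sequencing rule, first-come-first-serve with a flat fee $c$. In their equilibrium an opportunity of value $V$ attracts between $V/c-1$ and $V/c$ transactions.

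A designer will want to know whether the rule is to blame. She could order by priority fee, shuffle, batch, price congestion, sell reserved positions, or auction an exclusive right to backrun. She could also give up some of the users' privacy. How little spam can be achieved by any combination of these tools, without charging the users more?

We answer this question for mechanisms that are \emph{blind}: they see a header of each transaction, which may be informative about its content, and they cannot tell a user from an arbitrageur who presents the same header. Let $\lambda$ be the expected number of users, $V$ the expected total value of their opportunities, and $p$ the average user fee. We show that the least spam $S^*(p)$ in any free-entry equilibrium of any blind mechanism satisfies
\begin{equation}\label{eq:headline}
\frac{AV}{p+V/(2\lambda)}-1\;\le\;S^*(p)\;\le\;\frac{AV}{p},\qquad A=1-\mathrm{AUC}.
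\end{equation}
The number $A\in(0,1/2]$ is the probability that a random user looks more likely to create an opportunity than the user who does create it. It equals $1/2$ when headers reveal nothing. Behind \eqref{eq:headline} is an exact description of the attainable pairs of spam and fees, valid for every $\lambda$.

\paragraph{Motivating example}
Let $V=1$, let $\lambda$ be large, and suppose that the sequencer sees only arrival times and charges a flat fee $c$. It is tempting to auction a single probe at the end of the block. But an outsider can send a probe that looks like a user's transaction and take the value before the winner is executed.

So let the sequencer execute the winner's probe after every $\ell$-th transaction, starting from a uniformly random offset. Whenever the outsider arrives, the expected number of users between her and the previous probe is at most $(\ell-1)/2$. Each is worth $1/\lambda$, so she stays out if $\ell\le1+2c\lambda$. The number of probes is $\lambda/\ell\approx1/(2c)$, half of that under first-come-first-serve. Almost all of them serve only to keep the outsider away, and \eqref{eq:headline} says that they cannot be spared.

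Now suppose the headers show that only a fraction $q$ of the users can create an opportunity. The sequencer can put the other users directly after a probe, where there is nothing to take, and charge them nothing. With $S$ probes, the remaining users must be charged about $1/(2S)$ each. An average fee of $c$ therefore allows $S\approx q/(2c)$. Here $A=q/2$, so this is again optimal.\qed

\medskip
Section~\ref{sec:model} defines the game, which contains the timing game of~\cite{MSM} as a special case. Section~\ref{sec:analysis} proves the characterization. The key step is that an entrant who imitates a random user pays what that user pays and collects what that user passes by. Hence the users' total fees must cover the value of each opportunity once for every user who is executed while it is outstanding. Minimizing this quantity is a scheduling problem, and its solution can be implemented in equilibrium. We then remove free entry. With $n$ players the leading term is multiplied by exactly $1-1/n$, unless the mechanism penalizes the players for additional traffic.

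Section~\ref{sec:spam} draws the consequences for privacy and for flat fees, and gives a bound for coarse correlated equilibria. It also extends the lower bound to adaptive sequencers, to limited block space, and to traffic that is not Poisson.

\subsection{Related Work}
The closest papers are~\cite{MSM} and the work of Wang, Saraf, Heimbach, Babel and Zhang~\cite{WSHBZ}. The latter compute spam under random ordering and under an approximation of priority fee ordering, as a function of block capacity and the minimum gas price. We take from them the assumptions of free entry and of additive opportunities. Earlier, Mazorra, Reynolds and Daza~\cite{MRD} proposed comparing ordering rules by the block space wasted in equilibrium. These papers analyze given rules. To our knowledge, neither a lower bound on probabilistic backrunning over all blind mechanisms nor an optimal mechanism was known.

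Probing is measured in~\cite{SHVW,PMF}, and the effect of more frequent priority auctions in~\cite{AFM}. Miller~\cite{Mil} argues that spam absorbs added capacity, and proposes to combine programmable privacy with explicit bidding. Our results make a version of this thesis precise, since they show how far bidding can go without information. Backrunning inside a protocol was proposed, for a market maker that sees the trades, in~\cite{ZQG}. Partial disclosure has been studied in relation to auction revenue~\cite{CGKL} and to sandwich attacks~\cite{LLL}.

Our tools are classical. An added member of a Poisson population faces the same environment as a typical member. This is the Mecke equation~\cite{LP}, known in game theory as environmental equivalence~\cite{Mye}. The optimal order is the shortest-processing-time rule for parallel machines~\cite{CMM}. We measure information by the trade-off function of a hypothesis test, as in~\cite{DRS}, and our entropy bound is a continuous form of Massey's bound on guessing~\cite{Mas}.

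\section{Model}\label{sec:model}
The sequencing game has four components.
\begin{enumerate}
\item \textbf{The Environment.} The number $N$ of users is Poisson with mean $\lambda>0$. User $j$ sends one transaction, with a visible \emph{header} $x_j$ in a standard Borel space $X$ and a hidden backrunning value $v_j\ge0$. The pairs $(x_j,v_j)$ are i.i.d.\ and independent of $N$. Headers have law $\mu$ and values have mean $\bar v\in(0,\infty)$. We put $V=\lambda\bar v$ and fix a finite, nonnegative version of $\theta(x)=\E[v_j\mid x_j=x]$. The header contains all that the sequencer sees, such as the arrival time, the bid, and any hint about the content.

\item \textbf{Players and Strategies.} Each of $n\ge2$ risk-neutral players sends finitely many messages, possibly at random, independently of the users. A message is either an \emph{ordinary transaction} with a header of her choice, or an \emph{order} from a standard Borel space chosen by the designer. Orders represent bids, reservations and any other communication that is intended for arbitrageurs. The users' transactions are also called ordinary.

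\item \textbf{The Mechanism.} A mechanism is any measurable randomized rule of the following form. Its input consists of the headers of all ordinary transactions, listed in uniformly random order, and the orders with the names of their senders. Its output is a finite sequence, the \emph{block}, that contains each ordinary transaction once and each order any number of times. It also sets a nonnegative fee for each ordinary transaction and a payment of either sign for each order.

\item \textbf{Payoffs.} Each appearance of a player's message in the block is a \emph{probe}. The sender of the first probe after user $j$ collects $v_j$. If there is no such probe, no player collects it. The payoff $u_i$ of player $i$ is the expected value she collects minus her expected fees and payments. Sending nothing yields zero.
\end{enumerate}
A \emph{profile} $\sigma$ is a joint distribution of the players' messages. We consider profiles under which fees and payments are integrable, and remain so when one random user is added.

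\paragraph{Equilibrium.} A profile is \emph{entry-proof} if an additional player cannot obtain a positive payoff against it. A \emph{free-entry equilibrium} is an entry-proof Nash equilibrium. Our main lower bound uses only entry-proofness. It therefore also covers incumbents who collude, make mistakes, or have different objectives.

\paragraph{Social cost.} We evaluate a profile by
\[
\Spam(\sigma)=\E[\text{number of probes}],\qquad
\Fee(\sigma)=\frac1\lambda\,\E[\text{total fees paid by users}].
\]
As in~\cite{MSM}, successful probes are included in the count. A pair $(S,p)\in[0,\infty)^2$ is \emph{attainable} if some mechanism has a free-entry equilibrium with $\Spam\le S$ and $\Fee\le p$. We write $S^*(p)$ for the infimum of the $S$ for which $(S,p)$ is attainable.

\begin{remark}
If users choose their headers strategically, our lower bounds apply to the distribution $\mu$ that results. Attainability takes $\mu$ as given.
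\end{remark}

\subsection*{A simple observation}
The following is proved in the appendix.
\begin{proposition}\label{prop:embed}
Let headers be arrival times with an absolutely continuous, strictly increasing distribution function on $[0,1]$, and let $\theta\equiv1/\lambda$. Consider the mechanism that ignores orders, executes by arrival time with random tie-breaking, and charges $c\in(0,1)$ per transaction. On finite sets of times, its payoffs are those of the timing game of~\cite{MSM}. The symmetric equilibrium found there is a free-entry equilibrium.
\end{proposition}

\subsection{Notation \& Preliminaries}
\paragraph{Runs.} If a block contains $r$ probes, they cut the users into $r+1$ \emph{runs}, some of which may be empty. The \emph{exposure} $e_j$ of user $j$ is the sum of $\theta(x_i)$ over the users $i$ before her in her run. Her \emph{depth} $d_j$ is the number of users after her in her run. Counting pairs in a run gives
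\begin{equation}\label{eq:pairs}
\sum_je_j=\sum_j\theta(x_j)\,d_j .
\end{equation}
Each depth occurs at most once per run, so
\begin{equation}\label{eq:count}
\#\{j:d_j<k\}\le k(r+1)\qquad(k\ge1).
\end{equation}
Given the users' headers, the block is independent of their values. We may therefore replace $v_j$ by $\theta(x_j)$ in all expected payoffs.

\paragraph{A tagged user.} Fix a mechanism and a profile. Let $\Pr_x$ and $\E_x$ refer to the experiment in which one more user, denoted by $*$, is added with header $x$. Let $H_j\ge0$ be a measurable function of the position of user $j$ and of the block, including its headers, its fees and the senders of its probes. The Mecke equation~\cite[Theorem~4.1]{LP} reads
\begin{equation}\label{eq:mecke}
\E\Big[\sum_{j=1}^NH_j\Big]=\lambda\int_X\E_x[H_*]\,\mu(dx).
\end{equation}
In our setting it follows directly from the exchangeability of the users and the identity $m\Pr[N=m]=\lambda\Pr[N=m-1]$.

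\paragraph{Information.} The probability measure $\nu(dx)=\theta(x)\mu(dx)/\bar v$ is the law of the header of a user sampled in proportion to her value. Let $h$ be a nonincreasing function on $(0,1)$ such that $h(U)$, for uniform $U$, has the law of $\theta(x)/\bar v$ for $x\sim\mu$. Define
\[
f(u)=\int_{\min\{u,1\}}^1h(t)\,dt\quad(u\ge0),\qquad
A=\int_0^\infty f(u)\,du=\int_0^1u\,h(u)\,du .
\]
The function $f$ is continuous, convex and nonincreasing, with $f(0)=1$. It is the share of the value that remains after the most suspicious fraction $u$ of the users is removed. For every measurable $\varphi:X\to[0,1]$ and $u>0$, we have the Neyman--Pearson inequality
\begin{equation}\label{eq:NP}
\int\varphi\,d\mu\le u\quad\Longrightarrow\quad\int(1-\varphi)\,d\nu\ge f(u).
\end{equation}
Indeed, for $u<1$ we have $\int\varphi\,d\nu\le uh(u)+\int(\theta/\bar v-h(u))_+\,d\mu=\int_0^uh$.

For independent $x,x'\sim\mu$ and $y\sim\nu$,
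\[
A=\frac{\E\min\{\theta(x),\theta(x')\}}{2\bar v}=\Pr[\theta(x)>\theta(y)]+\tfrac12\Pr[\theta(x)=\theta(y)].
\]
Thus $A=1-\mathrm{AUC}$ for the likelihood ratio test of $\nu$ against $\mu$. If headers are uninformative, then $f(u)=(1-u)_+$ and $A=1/2$.

\section{Equilibrium Analysis}\label{sec:analysis}
Let $\theta_{(1)}\ge\dots\ge\theta_{(N)}$ be the numbers $\theta(x_j)$ in decreasing order. For an integer $r\ge0$, put
\[
C_r=\sum_{j=1}^N\theta_{(j)}\Big\lfloor\frac{j-1}{r+1}\Big\rfloor .
\]

\begin{theorem}[Main theorem]\label{thm:main}
For every environment and every $n\ge2$:
\begin{enumerate}[label=(\roman*)]
\item \textbf{Exact frontier.} A pair $(S,p)$ is attainable if and only if there is a random integer $r\ge0$, jointly distributed with the users' headers, such that
\begin{equation}\label{eq:frontier}
\E[r]\le S\qquad\text{and}\qquad\E[C_r]\le\lambda p .
\end{equation}
In that case, for every $\varepsilon>0$ there is a mechanism that has a free-entry equilibrium and in which \emph{every} Nash equilibrium has $\Spam\le S$ and $\Fee\le p+\varepsilon$.
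\item \textbf{Universal lower bound.} In every mechanism, every entry-proof profile with $\Spam\le S$ and $\Fee\le p$ satisfies
\begin{equation}\label{eq:lower}
p\;\ge\;\bar v\sum_{k\ge1}f\Big(\frac{k(S+1)}{\lambda}\Big)\;\ge\;\frac{AV}{S+1}-\frac{\bar v}{2}.
\end{equation}
\item \textbf{Tightness.} The bounds \eqref{eq:headline} hold for all $p>0$. Moreover, fix the law of $(x_j,v_j)$ and $s>0$. As $\lambda\to\infty$, the infimum of the $p$ for which $(s\lambda,p)$ is attainable converges to $\bar v\sum_{k\ge1}f(ks)$.
\end{enumerate}
\end{theorem}

Part (iii) covers two regimes. In the first, which we call the case of \emph{many users}, $V$ and $h$ are fixed and $\lambda\to\infty$, so a given amount of value is hidden in a growing crowd. The gap in \eqref{eq:headline} then tends to one probe. In the second, value grows in proportion to traffic, and the first inequality in \eqref{eq:lower} is asymptotically exact.

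Section~\ref{sec:entry} proves the lower bounds, Section~\ref{sec:structure} constructs the mechanism, and Section~\ref{sec:tight} evaluates its fees.

\subsection{Entry}\label{sec:entry}
Fix a mechanism and a profile. Let $e(x)=\E_x[e_*]$, let $\pi(x)$ be the expected fee of the tagged user under $\Pr_x$, and let $D=\E\sum_j\theta(x_j)d_j$. By \eqref{eq:mecke} and \eqref{eq:pairs},
\begin{equation}\label{eq:averages}
\int\pi\,d\mu=\Fee(\sigma),\qquad\int e\,d\mu=\frac D\lambda .
\end{equation}

\begin{lemma}\label{lem:entry}
If $\sigma$ is entry-proof, then $e(x)\le\pi(x)$ for all $x$. In particular, $D\le\lambda\,\Fee(\sigma)$.
\end{lemma}
\begin{proof}
Let an entrant send one ordinary transaction with header $x$. The mechanism receives the same input as under $\Pr_x$, so we may couple the two experiments to have the same block and the same fees. The entrant pays the fee of $*$. She collects the values of exactly those users who precede $*$ in its run. Her payoff is therefore $e(x)-\pi(x)$, which cannot be positive. Now use \eqref{eq:averages}.
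\end{proof}

The mechanism may react to the additional transaction in any way, for instance by reordering the block or raising all fees. Equation \eqref{eq:mecke} accounts for this reaction, because the mechanism must react in the same way to each genuine user.

\begin{lemma}\label{lem:depth}
Consider any profile, let $r$ be the number of probes, and suppose that $\E[r]\le S$. Then $D\ge\E[C_r]$, and
\[
\frac D\lambda\;\ge\;\bar v\sum_{k\ge1}f\Big(\frac{k(S+1)}\lambda\Big)\;\ge\;\frac{AV}{S+1}-\frac{\bar v}2 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:count}, in every block
\[
\sum_j\theta(x_j)d_j=\sum_{k\ge1}\ \sum_{j:\,d_j\ge k}\theta(x_j)\ \ge\ \sum_{k\ge1}\ \sum_{j>k(r+1)}\theta_{(j)}=C_r .
\]
This proves the first claim. Next put $s=(S+1)/\lambda$ and $\varphi_k(x)=\Pr_x[d_*<k]$. We regard $\varphi_k$ as a test that flags a user when the mechanism places her near the end of a run. By \eqref{eq:mecke} and \eqref{eq:count}, $\int\varphi_k\,d\mu\le ks$. Hence \eqref{eq:mecke} and \eqref{eq:NP} give
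\[
\frac D\lambda=\int\theta(x)\,\E_x[d_*]\,\mu(dx)=\bar v\sum_{k\ge1}\int(1-\varphi_k)\,d\nu\ \ge\ \bar v\sum_{k\ge1}f(ks).
\]
Finally, $f$ is convex, so its integral over $[ks,(k+1)s]$ is at most $\frac s2\big(f(ks)+f((k+1)s)\big)$. Summing over $k\ge0$ yields
\begin{equation}\label{eq:trapezoid}
\sum_{k\ge1}f(ks)\ge\frac As-\frac12 .
\end{equation}
Since $\bar v/s=V/(S+1)$, the last inequality of the lemma follows.
\end{proof}

The two lemmas prove Theorem~\ref{thm:main}(ii) and the necessity of \eqref{eq:frontier}.

\subsection{Structure of an Optimal Mechanism}\label{sec:structure}
Suppose that $r$ satisfies \eqref{eq:frontier}. Fix a version of its conditional law given the list of headers, defined for all finite lists. Let $\varepsilon\ge0$ and $\delta=\min\{1,\varepsilon/(2V)\}$. The \emph{sorted mechanism} works as follows.
\begin{enumerate}
\item An order is a bid $b\ge0$. The highest bid wins, with ties broken at random. If there is a bid, draw $r$ from its conditional law given the received list. Otherwise set $r=0$.
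\item Rank the ordinary transactions by decreasing $\theta$ and deal them cyclically into groups $1,\dots,r+1$. Execute the groups one after another, each in reverse order of rank, so that $\theta$ is nondecreasing within a group. Execute the winning order between consecutive groups.
\item Charge each ordinary transaction $\varepsilon$ plus the sum of $\theta$ over the transactions before it in its group. Charge the winning order $b+(1-\delta)\Theta$, where $\Theta$ is the sum of $\theta$ over the first $r$ groups. Losing orders pay nothing.
\end{enumerate}

\begin{lemma}\label{lem:dominated}
In the sorted mechanism, a pure strategy with $k$ ordinary transactions has payoff at most $\delta V-k\varepsilon$, whatever the other players do.
\end{lemma}
\begin{proof}
Replace values by $\theta$. Groups are separated by probes, so an ordinary transaction collects only from users before it in its own group. Its fee exceeds this amount by at least $\varepsilon$. If the winning order collects $W$, then $W\le\Theta$, so its net gain is at most $W-(1-\delta)W=\delta W$. Also $W\le\sum_{j=1}^N\theta(x_j)$, which has mean $V$.
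\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
It remains to prove sufficiency and the last assertion. Suppose that the players send at least one bid and no ordinary transaction. Then there are $r$ probes. The user of rank $j$ is followed in her group by $\lfloor(j-1)/(r+1)\rfloor$ users, so the users pay $\varepsilon N+C_r$ in total. Thus
\begin{equation}\label{eq:outcome}
\Spam\le S\qquad\text{and}\qquad\Fee\le p+\varepsilon .
\end{equation}
A winner who bids $b$ has payoff $w-b$, where $w=\delta\,\E[\Theta]$ is computed from the users' list alone.

Let two players bid $w$ and let nothing else be sent. All payoffs are zero. After a unilateral deviation, or after entry, some other player still bids $w$. A strategy that consists of bids therefore earns at most zero. A strategy that contains an ordinary transaction earns at most $\delta V-\varepsilon\le-\varepsilon/2\le0$ by Lemma~\ref{lem:dominated}. So this is a free-entry equilibrium, and $\varepsilon=0$ shows that $(S,p)$ is attainable.

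Now let $\varepsilon>0$ and take any Nash equilibrium. Strategies with an ordinary transaction have negative payoff, so almost surely they are not used. Suppose that $w>0$ and that with positive probability nobody bids. Then every player abstains with positive probability and has payoff zero. But bidding $0$ has positive payoff, a contradiction. Hence there is almost surely a bid, and \eqref{eq:outcome} holds. If $w=0$, then almost surely either $r=0$ or all $\theta(x_j)$ vanish, because the first group contains the largest one. So $C_r=C_0$ almost surely, and \eqref{eq:outcome} holds whether or not anybody bids.
\end{proof}

\begin{remark}[Computation]
Suppose that a probe has social cost $\gamma>0$. By part (i), the minimum of $\gamma\,\Spam+\lambda\,\Fee$ over all mechanisms and free-entry equilibria is $\E\min_r(\gamma r+C_r)$. The sorted mechanism attains it by choosing a minimizer for each list. This takes $O(N\log N)$ operations, since only $r\le N$ matter and $C_r$ is a sum of at most $N/(r+1)$ suffix sums of the sorted list.
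\end{remark}

\subsection{Tightness}\label{sec:tight}
\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $r$ be constant. Represent the numbers $\theta(x_j)$ as $\bar vh(U_j)$ with i.i.d.\ uniform $U_j$, and rank them by increasing $U_j$. The number of users ranked ahead of a tagged user at $u$ is a Poisson variable $Z_{\lambda u}$ with mean $\lambda u$. By the Mecke equation,
\begin{equation}\label{eq:fees}
\frac{\E[C_r]}\lambda=\bar v\int_0^1h(u)\,\E\Big\lfloor\frac{Z_{\lambda u}}{r+1}\Big\rfloor du\ \le\ \bar v\int_0^1h(u)\frac{\lambda u}{r+1}\,du=\frac{AV}{r+1}.
\end{equation}
Taking $r=\lceil AV/p\rceil-1$ gives the upper bound in \eqref{eq:headline}. The lower bound is a rearrangement of \eqref{eq:lower}.

For the limit, take $r=\lfloor s\lambda\rfloor$. Then $Z_{\lambda u}/(r+1)\to u/s$ in $L^2$. If $u/s$ is not an integer, the expectation inside the integral in \eqref{eq:fees} therefore converges to $\lfloor u/s\rfloor$. It is always at most $1/s$. By dominated convergence,
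\[
\frac{\E[C_r]}\lambda\longrightarrow\bar v\int_0^1h(u)\lfloor u/s\rfloor\,du=\bar v\sum_{k\ge1}f(ks).
\]
The lower bound $\bar v\sum_kf(k(s+1/\lambda))$ from \eqref{eq:lower} has the same limit, since $f$ is continuous and at most $1/s$ terms are nonzero.
\end{proof}

\subsection{A Fixed Number of Players}
Without entry, the incumbents themselves can imitate users. Two things change. An incumbent gains nothing by preempting her own probe, and the mechanism may make her pay for the additional traffic through her other messages. To measure the second effect, let $u_i^+(\sigma)$ be the payoff of player $i$ when one user with value zero and header drawn from $\mu$ is added, and put
\[
\Delta(\sigma)=\sum_{i=1}^n\big(u_i(\sigma)-u_i^+(\sigma)\big).
\]
Suppose that a mechanism ignores orders and sorts by a score, and that the score and the fee of a transaction depend only on its own header and on independent noise. Then $\Delta=0$. This includes first-come-first-serve, random ordering, and pay-as-bid priority ordering.

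\begin{theorem}\label{thm:n}
Let $n\ge2$.
\begin{enumerate}[label=(\roman*)]
\item In every mechanism, every Nash or correlated equilibrium with $\Spam\le S$ and $\Fee\le p$ satisfies \eqref{eq:lower} with $(np+\Delta)/(n-1)$ in place of $p$. In particular, if $\Delta\le0$, then
\[
S\ge\Big(1-\frac1n\Big)\frac{AV}{p+\bar v/2}-1 .
\]
\item For every $p>0$, some mechanism has a Nash equilibrium with $\Delta=0$, $\Fee\le p$ and $\Spam=\lceil(1-1/n)AV/p\rceil$.
\item For every mechanism and profile, $|\Delta|\le(V/2+\mathrm{sd}(F))/\sqrt\lambda$, where $F$ is the total amount paid by the players and $\mathrm{sd}$ denotes standard deviation.
\end{enumerate}
\end{theorem}
By (iii), the correction $\Delta$ vanishes with many users as long as the players' total payments have bounded variance. We prove (i) here and the rest in the appendix, where we also show that $\Delta$ cannot be omitted.

\begin{proof}[Proof of Theorem~\ref{thm:n}(i)]
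Let player $i$ keep her messages and add an ordinary transaction with header drawn from $\mu$. Couple this with the experiment that defines $u_i^+$, so that the block and all payments agree. The player pays the fee of $*$, and the users before $*$ in its run now yield their values to her. This is a gain unless the next probe after $*$ is hers. Call that event $B_i$. By \eqref{eq:averages}, the equilibrium condition gives
\[
u_i\ \ge\ u_i^++\int\E_x\big[e_*(1-1_{B_i})\big]\,\mu(dx)-p .
\]
The events $B_i$ are disjoint. Summing over $i$ and using \eqref{eq:averages} again, we get $np+\Delta\ge(n-1)D/\lambda$. Now apply Lemma~\ref{lem:depth}.
\end{proof}

\section{Cost of Spam}\label{sec:spam}
Dividing the lower bound in \eqref{eq:headline} by $\lambda$ shows that every entry-proof profile has at least
\[
\frac{2A\bar v}{2p+\bar v}-\frac1\lambda
\]
probes per user. If a chain grows while the fee, the value per user and the informativeness of headers stay fixed, spam therefore grows at least linearly under every blind mechanism. The next result shows how much must be disclosed to lower this rate.

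\begin{proposition}[Privacy]\label{prop:privacy}\leavevmode
\begin{enumerate}
\item If $e^{-\eta}\le d\nu/d\mu\le e^\eta$, then $A\ge1/(1+e^\eta)$, and equality is possible.
\item If the relative entropy of $\nu$ with respect to $\mu$ is $I$ bits, then $A\ge2^{-I}/e$.
\end{enumerate}
\end{proposition}
The first hypothesis holds if the header is an $\eta$-locally differentially private report of the value, because $\mu$ and $\nu$ are both mixtures of the conditional laws of the header given the value. With many users, such reports can thus reduce the optimal spam by a factor of at most $(1+e^\eta)/2$, up to one probe.
\begin{proof}
For the first claim, put $a=1/(1+e^\eta)$. The bounds on $h$ give $f(u)\ge1-e^\eta u$ and $f(u)\ge e^{-\eta}(1-u)$. These lines meet at $(a,a)$, so $A\ge a(1+a)/2+a(1-a)/2=a$. Equality holds when $h=e^\eta$ on $(0,a)$ and $h=e^{-\eta}$ on $(a,1)$.

For the second claim, the function $g(u)=A^{-1}e^{-u/A}$ has integral at most one on $(0,1)$. By Gibbs' inequality, $I\ln2=\int h\ln h\ge\int h\ln g=-\ln A-1$.
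\end{proof}

The sorted mechanism waits for the whole list and charges users according to their headers, which may induce them to change their headers. With a flat fee and execution by arrival time, neither issue arises. For $t>0$, put $V_t=\lambda\int\min\{\theta,t\}\,d\mu$.

\begin{proposition}[Flat fees]\label{prop:flat}
Let $c>0$.
\begin{enumerate}
\item If a mechanism never charges an ordinary transaction more than $c$, every entry-proof profile has $\Spam\ge V_t/(2c+t)-1$ for all $t>0$.
\item If headers record arrival times, there is a mechanism that executes ordinary transactions as they arrive, charges each of them $c$, and has a free-entry equilibrium with $\Spam=V_{2c}/(2c)$.
\end{enumerate}
\end{proposition}
With many users, $V_t\to V$ for every $t>0$. The least spam at a flat fee then lies between $V/(2c)-1-o(1)$ and $V/(2c)$, however informative the headers are. In comparison, first-come-first-serve produces between $V/c-1$ and $V/c$ \cite[Proposition~4.1]{MSM}.

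\begin{proof}
1. Assume that $S=\Spam(\sigma)$ is finite. Put $w_j=\min\{\theta(x_j),t\}$ and let $W_\rho$ be the sum of the $w_j$ in run $\rho$. Lemma~\ref{lem:entry} gives $e(x)\le c$, so by \eqref{eq:mecke},
\[
cV_t\ \ge\ \E\sum_jw_je_j\ \ge\ \frac12\,\E\Big[\sum_\rho W_\rho^2-\sum_jw_j^2\Big]\ \ge\ \frac12\Big(\frac{V_t^2}{S+1}-tV_t\Big).
\]
The last step uses the Cauchy--Schwarz inequality, with $\E\sum_\rho W_\rho=V_t$ and $\E\sum_\rho1=S+1$. Divide by $V_t>0$ and rearrange.

2. Sell the right to probe in a first-price auction, and draw a secret $\xi$ uniformly from $[0,2c)$. Let $T_k$ be the sum of $\theta$ over the first $k$ ordinary transactions. Execute the winning order after the $k$-th transaction if $(T_{k-1},T_k]$ meets the grid $\xi+2c\mathbb Z$. This has probability $\min\{(T_k-T_{k-1})/(2c),1\}$. If the players send only bids, and at least one, the spam is therefore $V_{2c}/(2c)$.

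Suppose there is a bid, and replace values by $\theta$. After the $k$-th transaction and its probe, if any, the uncollected value is at most the distance from $T_k$ down to the grid. Given the list, this distance is uniform on $[0,2c)$. Hence each ordinary transaction of a player collects at most $c$ in expectation. By the same bound at the end of the block, the winner collects an expected amount $w\ge V-c$ when players send only bids.

Let two players bid $w$ and let nothing else be sent. All payoffs are zero. Consider a deviator or an entrant, and condition on the result of the auction, which is independent of $\xi$ and the users. If she does not win, none of her transactions is profitable. If she wins, she pays at least $w$ for the order. She then collects $w$ if she sends no ordinary transaction. Otherwise she collects at most $V\le w+c$ and pays at least $c$ more. In all cases her payoff is at most zero.
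\end{proof}

Players who run no-regret algorithms need not reach a Nash equilibrium. The appropriate notion is a \emph{coarse correlated equilibrium}, a profile in which nobody gains by switching to a fixed strategy. Two such players already generate spam of order $V/c$.

\begin{proposition}[Learning]\label{prop:cce}
Suppose that a mechanism executes each message at most once, never pays a player, and never charges an ordinary transaction more than $c>0$. In every coarse correlated equilibrium with $n\ge2$ players, the expected number $M$ of messages sent by the players satisfies
\[
M\ge\Big(1-\frac1n\Big)\frac V{4c}-2 .
\]
\end{proposition}
\begin{proof}
Assume that $M$ is finite, and let $M_{-i}$ be the expected number of messages of the players other than $i$. Let $i$ deviate to $k$ ordinary transactions with independent headers drawn from $\nu$. By \eqref{eq:mecke}, she collects $V$ times the probability that she owns the first probe after a tagged user whose header is drawn from $\nu$.

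The tagged transaction and her $k$ transactions are exchangeable. The other players' probes cut the block into segments, at most $M_{-i}+1$ in expectation. Player $i$ collects the tagged value unless the tagged transaction is the last of these $k+1$ transactions in its segment. This has probability at most $(M_{-i}+1)/(k+1)$. Hence
\[
u_i\ge V\Big(1-\frac{M_{-i}+1}{k+1}\Big)-kc .
\]
Put $a=1-1/n$ and average over $i$. Since $\sum_iu_i\le V$, we get $aM+1\ge(k+1)(a-kc/V)$. For $k=\lfloor aV/(2c)\rfloor$, the right side is at least $a^2V/(4c)$. Divide by $a\ge1/2$.
\end{proof}

Finally, we relax three assumptions behind Theorem~\ref{thm:main}(ii). For the first, regard the sequencer and the incumbents together as one \emph{adaptive procedure}, which receives the list of headers and builds the block step by step. A step either executes an ordinary transaction, at a fee fixed before its execution, or is a \emph{checkpoint}: an incumbent's probe or a publication of the state. A checkpoint removes all outstanding value and discloses the values and senders of the transactions executed so far. Executing a user's transaction discloses nothing. This describes streamed blocks, fees that respond to earlier activity, and players who react to the results of their probes.

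\begin{proposition}[Robustness]\label{prop:robust}
In each of the following extensions, suppose that entry with a single ordinary transaction is unprofitable. In 1 and 2, let $p$ be the expected total user fees divided by $\lambda$.
\begin{enumerate}
\item For an adaptive procedure, \eqref{eq:lower} holds with $S$ the expected number of checkpoints.
\item If the mechanism may exclude ordinary transactions, $\Spam\le S$, and the excluded users have expected total value $\beta V$, then
\[
p\ge\bar v\sum_{k\ge1}\Big(f\Big(\frac{k(S+1)}\lambda\Big)-\beta\Big)_+ .
\]
\item Let $N$ have any law with finite mean. Add one user with header drawn from $\mu$, and let $p^+$ be her expected fee and $S^+$ the expected number of probes. Then
\[
p^+\ge\frac{A\bar v\,\big(\E\sqrt{N+1}\big)^2}{S^++1}-\frac{\bar v}2 .
\]
\end{enumerate}
\end{proposition}
The proof is in the appendix. By the first part, each additional publication of the state lowers the bound on spam by only one probe.

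\begin{remark}
Suppose that an imitator bears an extra cost of at most $\kappa$ per transaction and keeps at least a fraction $\alpha>0$ of what she collects. Lemma~\ref{lem:entry} then gives $\alpha e(x)\le\pi(x)+\kappa$, so \eqref{eq:lower} holds with $(p+\kappa)/\alpha$ in place of $p$. Waiving the fees of failed probes only helps her, and so do nonnegative refunds, even if they depend on the outcome. If users receive refunds of at most $V$ in expectation, \eqref{eq:lower} therefore holds with $p$ equal to the net fee plus $\bar v$.
\end{remark}

\section{Conclusions}
When arbitrageurs can pass for users, a sequencer can keep them out of a position only by charging for the value outstanding there or by having a probe remove it first. We determined the best combination of the two. With many users, the product of spam and the average user fee is essentially at least $(1-\mathrm{AUC})V$, and the sorted mechanism attains this. An auction for evenly spaced probes halves the spam of first-come-first-serve while keeping its order and its fee. At the same average fee, doing better requires informative headers and unequal fees.

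The lower bounds do not apply to a sequencer that can recognize probes by their content, or that can fine a transaction after observing what it did. They also rely on additive opportunities. On the constructive side, we assumed a sequencer that knows $\theta$ and follows its rule. It remains open how much of the frontier can be reached when users choose what to disclose in response to the fees, or when the sequencer can itself deviate.

\newpage
\appendix
\section{Omitted Proofs}
\subsection{Proposition~\ref{prop:embed}}
Fix a finite set of times for each player. Almost surely no user arrives at one of these times. Since $\lambda\theta\equiv1$, equation \eqref{eq:mecke} shows that a player collects, in expectation, the probability that she is first after a time drawn from $\mu$, with ties split uniformly. She pays $c$ per transaction. This is the payoff of the timing game.

The symmetric equilibrium of that game has zero payoffs and no atoms \cite[Theorem~3.1 and Lemma~3.2]{MSM}. Against atomless opponents, repeating a time adds only cost, and orders have no effect. So no strategy of our game has positive payoff against $n-1$ equilibrium players, and the profile remains a Nash equilibrium. An entrant faces one more opponent, which can only reduce what she collects. Hence the profile is entry-proof.\qed

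\subsection{Theorem~\ref{thm:n}(ii) and (iii)}
(ii) Put $a=1-1/n$ and $R=\lceil aAV/p\rceil$. If the mechanism receives exactly $n$ orders, it selects one uniformly at random. It forms $R$ groups as in the sorted mechanism and executes the selected order after every group, including the last. It charges each ordinary transaction $a$ times the sum of $\theta$ before it in its group. If the number of orders is not $n$, it executes no order and charges $V$ per ordinary transaction. Orders are free in both cases.

Let each player send one order and nothing else. Each has payoff $V/n$, also after a user with value zero is added, so $\Delta=0$. The spam is $R$, and $\Fee\le aAV/R\le p$ by \eqref{eq:fees}. A deviation that changes the number of orders has payoff at most zero. Consider a deviation with one order, whose ordinary transactions collect $Y$ in expectation. Their expected fees are at least $aY$. The selected order collects the remaining $V-Y$, and it belongs to the deviator with probability $1/n$, independently of the groups. Her payoff is at most $Y+(V-Y)/n-aY=V/n$. So the profile is a Nash equilibrium.

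(iii) Adding a user with header drawn from $\mu$ changes the law of the users' header list by the density $N/\lambda$. The total payment $F$ does not depend on the values. Its expectation therefore changes by $\E[F(N/\lambda-1)]=\mathrm{Cov}(F,N)/\lambda$, which is at most $\mathrm{sd}(F)/\sqrt\lambda$ in absolute value.

By \eqref{eq:mecke}, the players collect $V\int\Pr_y[B]\,\nu(dy)$ in total, where $B$ is the event that some probe follows the tagged user. After the user with value zero is added, they collect $V\int\E_y[1_BN/\lambda]\,\nu(dy)$, where $N$ counts the untagged users. An indicator has standard deviation at most $1/2$, so the two amounts differ by at most $V/(2\sqrt\lambda)$. Adding the two estimates proves the claim.\qed

\medskip
To see that $\Delta$ is needed, modify the mechanism in (ii) as follows. Take $R=1$. When there are exactly $n$ orders, make ordinary transactions free and charge each order $V(m-\lambda)$, where $m$ is the number of ordinary transactions. One order per player is still a Nash equilibrium, since each added ordinary transaction costs its sender $V$. It has $\Spam=1$, $\Fee=0$ and $\Delta=nV$. Such a mechanism enforces a cartel, and it has no hold on an outsider.

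\subsection{Proposition~\ref{prop:robust}}
1. Define runs and depths with respect to checkpoints. Let $\tilde e_j$ be the realized value outstanding just before user $j$, so that $\sum_j\tilde e_j=\sum_jv_jd_j$. We use the Mecke equation for the pairs $(x_j,v_j)$, with a tagged user $(x,v)$.

Until the tagged transaction is executed, the procedure knows only its header. Its fee and $\tilde e_*$ therefore have the same joint law as the fee and the gain of an entrant with header $x$. As in Lemma~\ref{lem:entry}, it follows that $\lambda p\ge\E\sum_jv_jd_j$.

The depth $d_*$ is settled when the procedure chooses the first checkpoint after $*$, or ends the block. At that moment $v$ has not been disclosed, so the law of $d_*$ depends on $x$ but not on $v$. Thus $\varphi_k(x)=\Pr_x[d_*<k]$ is well defined, and
\[
\E\sum_jv_jd_j=V\sum_{k\ge1}\int(1-\varphi_k)\,d\nu .
\]
Inequality \eqref{eq:count} holds with $r$ the number of checkpoints, so $\int\varphi_k\,d\mu\le k(S+1)/\lambda$. Now apply \eqref{eq:NP} and \eqref{eq:trapezoid}.

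2. Set $e_j=d_j=0$ for excluded users. Then \eqref{eq:pairs} and Lemma~\ref{lem:entry} are unchanged. Let $\varphi_k(x)$ be the probability under $\Pr_x$ that $*$ is included and $d_*<k$. Applying \eqref{eq:count} to the included users gives $\int\varphi_k\,d\mu\le k(S+1)/\lambda$. By \eqref{eq:mecke}, a tagged user with header drawn from $\nu$ is excluded with probability $\beta$. Hence, by \eqref{eq:NP},
\[
\int{\Pr}_x[d_*\ge k]\,\nu(dx)=1-\beta-\int\varphi_k\,d\nu\ \ge\ f\Big(\frac{k(S+1)}\lambda\Big)-\beta .
\]
The left side is also nonnegative, and its sum over $k\ge1$ is $D/V\le p/\bar v$.

3. The coupling in Lemma~\ref{lem:entry} does not use the law of $N$. It gives $p^+\ge\E[e_*]$ in the experiment with the added user. Condition on $N+1=m$, and let $R_m$ be the conditional expected number of runs. We may assume that $S^+$, and hence each $R_m$, is finite. The $m$ users are exchangeable, so \eqref{eq:pairs} and \eqref{eq:count} give
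\[
\E[e_*\mid m]=\E[\theta(x_*)d_*\mid m],\qquad\Pr[d_*<k\mid m]\le\frac{kR_m}m .
\]
By \eqref{eq:NP} and \eqref{eq:trapezoid}, $\E[e_*\mid m]\ge\bar v\,(Am/R_m-1/2)$. Now average over $m$. Since $\E[R_{N+1}]=S^++1$, the Cauchy--Schwarz inequality gives $\E[(N+1)/R_{N+1}]\ge(\E\sqrt{N+1})^2/(S^++1)$, which proves the claim.\qed

\end{document}
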